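\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}

\title[A boundary layer proof of the expansion of magnitude]{A boundary layer proof of the asymptotic expansion of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gimperlein, Goffeng and Louca on the complete asymptotic expansion of magnitude for a compact manifold with boundary. The magnitude equation is solved to all orders by a boundary layer with explicit one-dimensional profiles, and the errors are estimated by Taylor's formula. No calculus of pseudodifferential boundary problems is needed. The proof works in every closed subsector of the right half-plane and gives the curvature terms by a direct computation.
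\end{abstract}

\maketitle

\section{Introduction}

Magnitude is an invariant of metric spaces, introduced by Leinster \cite{leinster}, whose behavior at large scales encodes volume and curvature. For a compact $n$-dimensional manifold with boundary $X$, with distance function $\rd$, it is studied through the equation
\begin{equation}\label{mageq}
\int_X \e^{-R\rd(x,y)}u(y)\,\rd y=1,\qquad x\in X.
\end{equation}
Under suitable hypotheses the total mass of the distribution $u$ is the magnitude of $(X,R\rd)$, see \cite{meckes,ggl2}. This article concerns the expansion of that mass as $R\to\infty$.

Willerton \cite{will} computed the leading terms for homogeneous Riemannian manifolds. For Euclidean domains of odd dimension, Barcel\'o and Carbery \cite{barcarbs} reduced the problem to a differential boundary problem, and Gimperlein and Goffeng \cite{gg} obtained the complete expansion. The general case is due to Gimperlein, Goffeng and Louca \cite[Theorems 1.4 and 6.13]{ggl}, whose proof is the only one we know. They compute the full symbol of the integral operator using conormal distributions and factorize it to all orders in a calculus of mixed regularity. They then invert the factors, assemble a parametrix and evaluate it on the constant function. The constant in the mean curvature term is taken from \cite{gg}.

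We solve the single equation \eqref{mageq} instead of constructing a parametrix. Three observations make this short.
\begin{enumerate}
\item Writing $\rd(x,y)^2=\langle A(x,y)(x-y),x-y\rangle$ gives an exact formula for the amplitude of the operator. Uniform invertibility then follows by freezing coefficients.
\item The solution varies rapidly only in the direction of the distance $t$ to the boundary. Apart from the flat model, it is therefore enough to factorize the function $1+\sigma^2$ of one variable.
\item After this factorization every correction is a rational function of $\sigma$ with poles at $\pm i$. The resulting half-line operators act by explicit matrices on the span of $1$ and the functions $(Rt)^l\e^{-Rt}$.
\end{enumerate}

The methods have classical sources. Boundary layer expansions go back to Vishik and Lyusternik \cite{vl}, and Eskin \cite{eskin73} and Demidov \cite{demidov} studied asymptotics for pseudodifferential equations with a small parameter. Freezing coefficients in the presence of a parameter follows Agranovich and Vishik \cite{av}. The factorization in a half-space, and the shape of the solutions which it suggests, are as in \cite{eskinbook,grubb}. That factorization and partial fractions in the normal covariable are also ingredients of \cite{ggl}. The computation of the scalar curvature term follows \cite{will}. Our contribution is the reduction described above, and no result of \cite{gg,ggl,ggl2} enters the proof.

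\subsection{Main results}

The setting is that of \cite{ggl}. As there, $X$ is regarded as a compact domain with smooth, possibly empty, boundary in a manifold $M$, and $\rd$ is defined on $M$. We assume that $\rd^2$ is \emph{regular at the diagonal}: it is smooth near the diagonal, and in its Taylor expansion in local coordinates,
\begin{equation}\label{taylor}
\rd(x,x-v)^2\sim\sum_{j\geq 2}C^j(x;v),\qquad C^j(x;\cdot)\ \text{a symmetric $j$-form},
\end{equation}
the term $g:=C^2$ is a Riemannian metric. Volumes and curvatures refer to $g$. Let $\chi\in C^\infty(M\times M)$ equal $1$ near the diagonal and be supported where $\rd^2$ is smooth, and put
$$Q(R)u(x):=\frac1R\int_M\chi(x,y)\e^{-R\rd(x,y)}u(y)\,\rd y,\qquad \mu:=\frac{n+1}{2}.$$
The operator $Q_X(R)$ applies $Q(R)$ to a distribution supported in $X$ and restricts the result to the interior $X^\circ$.

Give $\partial_x^\beta C^j$ the weight $|\beta|+j-2$. A \emph{universal polynomial of weight $k$} is a linear combination, with coefficients depending only on $n$, of products of such terms of total weight $k$, fully contracted by $g^{-1}$. At the boundary we also allow contraction with the unit normal $\nu$.

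We write $s_g$ for the scalar curvature, $H$ for the mean curvature of $\partial X$, normalized to be $1$ for the Euclidean unit ball, and $\omega_n$ for the volume of that ball. In Subsection \ref{first} we shall see that $\rd(x,\exp_xv)^2=|v|^2+F_x(v)+O(|v|^5)$ for a quartic form $F_x$ on $T_xM$. We set
$$s_{\rd^2}(x):=s_g(x)+\tfrac38\Delta_v^2F_x,$$
so that $s_{\rd^2}=s_g$ for a geodesic distance.

\begin{thm}\label{main}
Let $X$ be a compact $n$-dimensional manifold with boundary, let $\rd^2$ be regular at the diagonal, and let $0\le\theta<\pi/2$. There is an $R_0$ such that $Q_X(R):\dot H^{-\mu}(X)\to\overline H^{\mu}(X)$ is invertible for $|\arg R|\le\theta$ and $|R|\geq R_0$. Uniformly in this sector, for every $N$,
$$\langle Q_X(R)^{-1}1,1\rangle=\sum_{k<N}c_kR^{n+1-k}+O(|R|^{n+1-N}),\qquad
c_k=\frac{1}{n!\omega_n}\Big(\int_Xa_k\,\rd x+\int_{\partial X}b_k\,\rd x'\Big).$$
The functions $a_k\in C^\infty(X)$ and $b_k\in C^\infty(\partial X)$ are independent of coordinates and have the following structure:
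\begin{enumerate}
\item In every chart, $a_k$ is a universal polynomial of weight $k$. It is computed inductively by \eqref{reca} and vanishes for odd $k$.
\item We have $b_0=0$. For $k\geq1$, in boundary normal coordinates, $b_k$ is a universal polynomial of weight $k-1$. It is computed inductively by \eqref{recU} and \eqref{bk}.
\end{enumerate}
The first coefficients are
\begin{gather*}
c_0=\frac{\mathrm{vol}(X)}{n!\omega_n},\qquad c_1=\frac{(n+1)\mathrm{vol}(\partial X)}{2\,n!\omega_n},\\
c_2=\frac{n+1}{6\,n!\omega_n}\int_Xs_{\rd^2}\,\rd x+\frac{(n-1)(n+1)^2}{8\,n!\omega_n}\int_{\partial X}H\,\rd x'.
\end{gather*}
\end{thm}

Invertibility is proved in Section \ref{secinv}, the expansion in Sections \ref{seclayer} and \ref{secexp}, and the formulas for $c_0,c_1,c_2$ in Subsection \ref{first}. Corollary \ref{corz} removes the cutoff $\chi$ under the same hypothesis as in \cite{ggl}.

For $n\geq2$ our sectors include the sector $|\arg R|<\pi/(n+1)$ of \cite[Theorem 1.4]{ggl}. For $n=1$ that sector is a half-plane, and the statement has to be understood on closed subsectors, as the example in Appendix \ref{app} shows. The powers of $R$ are normalized as in \cite[Theorem 6.13]{ggl}, and Remark \ref{compare} compares the coefficients.

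\subsection{Notational conventions}

We fix $\theta$ and put
$$h:=1/R,\qquad m:=n+1=2\mu,\qquad K:=\frac{R^{n+1}}{n!\omega_n}Q(R),\qquad K_X:=\frac{R^{n+1}}{n!\omega_n}Q_X(R).$$
All estimates are uniform for $|\arg h|\le\theta$ and $0<|h|\le1$, and take place in a fixed compact neighborhood of $X$. We write $D=-i\partial$, $\hat u(\xi)=\int\e^{-ix\xi}u(x)\,\rd x$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

The space $H^s(\R^n)$ carries the norm $\|u\|_s=\|\langle h\xi\rangle^s\hat u\|_{L^2}$. Changes of coordinates and multiplication by test functions are bounded uniformly in $h$, so a finite atlas defines such norms near $X$. The space $\dot H^{-\mu}(X)$ consists of the elements of $H^{-\mu}$ supported in $X$. The space $\overline H^\mu(X)$ consists of the restrictions of elements of $H^\mu$ to $X^\circ$, with the quotient norm $\|\cdot\|_{\mu,X}$. These two spaces are dual to each other under the bilinear extension $\langle\cdot,\cdot\rangle$ of $\int_Xuf\,\rd x$, see \cite[Appendix B.2]{hor}. Note that $\|f\|_{\mu,X}\le C\|f\|_{C^m(X)}$.

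A family of smooth functions is \emph{negligible} if each of its derivatives is $O(|h|^N)$ for all $N$. Since $\mathrm{Re}\,R\geq|R|\cos\theta$, the kernel of $K$ is negligible at any fixed distance from the diagonal. We use this throughout to localize.

\section{The kernel near the diagonal}

By a \emph{chart} we mean a small coordinate ball $B\subseteq\R^n$. For $x,y\in B$, Taylor's formula gives
\begin{equation}\label{A}
\rd(x,y)^2=\langle A(x,y)(x-y),x-y\rangle,\qquad
A(x,y):=\int_0^1(1-r)(\partial_y^2\rd^2)(x,x+r(y-x))\,\rd r.
\end{equation}
The symmetric matrix $A$ is smooth and $A(x,x)=g(x)$. We take $B$ so small that $\chi=1$ and $A$ is positive definite near $\overline B\times\overline B$. With respect to Lebesgue measure, the kernel of $K$ on $B\times B$ is then $\kappa(x,y,x-y)$, where
$$\kappa(x,z,\zeta):=\frac{R^n}{n!\omega_n}\sqrt{\det g(z)}\;\e^{-R\sqrt{\langle A(x,z)\zeta,\zeta\rangle}}.$$

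\begin{lem}\label{amp}
The Fourier transform of $\kappa$ in $\zeta$ is $p(x,z,h\xi)$, where, with $\langle\cdot,\cdot\rangle$ extended bilinearly,
$$p(x,z,\eta):=\sqrt{\frac{\det g(z)}{\det A(x,z)}}\,\big(1+\langle A(x,z)^{-1}\eta,\eta\rangle\big)^{-\mu}.$$
There is a $c>0$ such that, for all multiindices $\alpha,\beta$,
\begin{align}
\label{pest}|(\partial_{x,z}^\beta\partial_\eta^\alpha p)(x,z,h\xi)|&\le C\langle h\xi\rangle^{-2\mu},\\
\label{kest}|\partial_{x,z}^\beta\partial_\zeta^\alpha\kappa(x,z,\zeta)|&\le C|R|^n|\zeta|^{-|\alpha|}\e^{-c|R||\zeta|}.
\end{align}
\end{lem}

\begin{proof}
The Fourier transform of $\e^{-R|\zeta|}$ is $n!\omega_nR(R^2+|\xi|^2)^{-\mu}$. This is \cite[Theorem I.1.14]{sw} for $R>0$, and it extends analytically to $\mathrm{Re}\,R>0$. A linear change of variables gives $p$. Both estimates follow from the chain rule, using $|1+h^2r|\geq(1+|h|^2r)\cos\theta$ for $r\geq0$ in the first, and $\mathrm{Re}\,R\geq|R|\cos\theta$ in the second.
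\end{proof}

Thus in a chart $K$ is exactly the operator with amplitude $p(x,y,h\xi)$. Here the operator $\mathrm{Op}(b)$ with amplitude $b$ is the one with kernel $(2\pi)^{-n}\int\e^{i(x-y)\xi}b(x,y,\xi)\,\rd\xi$.

\section{The operator $Q_X$ on Sobolev spaces}\label{secinv}

We compare $K$ with the constant coefficient operator $K_0:=(1+h^2|D|^2)^{-\mu}$. This requires one boundedness lemma and one estimate for $K_0$.

\begin{lem}\label{bounded}
Let $|h|\le\epsilon\le1$. Suppose that $b(x,y,\xi)$ vanishes unless $x$ and $y$ lie in a given ball of radius $\epsilon$, and that $|\partial_{x,y}^\beta b|\le\delta\,\epsilon^{-|\beta|}\langle h\xi\rangle^{-2\mu}$ for $|\beta|\le3n+2$. Then $\mathrm{Op}(b):H^{-\mu}\to H^\mu$ has norm at most $C_n\delta$.
\end{lem}

\begin{proof}
Fourier inversion in $(x,y)/\epsilon$ gives
$$\mathrm{Op}(b)=\int_{\R^{2n}}\e^{i\alpha x/\epsilon}\,b_{\alpha,\alpha'}(D)\,\e^{i\alpha'x/\epsilon}\,\rd\alpha\,\rd\alpha',\qquad
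|b_{\alpha,\alpha'}(\xi)|\le C\delta\langle(\alpha,\alpha')\rangle^{-3n-2}\langle h\xi\rangle^{-2\mu}.$$
By Peetre's inequality and $|h|\le\epsilon$, multiplication by $\e^{i\alpha x/\epsilon}$ has norm at most $C\langle\alpha\rangle^\mu$ on $H^{\pm\mu}$. So the integrand has norm at most $C\delta\langle(\alpha,\alpha')\rangle^{-2n-1}$, which is integrable.
\end{proof}

With \eqref{pest} and a partition of unity, this shows that for $u$ supported near $X$ and $\phi\in C_c^\infty(M)$,
\begin{equation}\label{comm}
\|Ku\|_\mu\le C\|u\|_{-\mu},\qquad\|[K,\phi]u\|_\mu\le C_\phi|h|\,\|u\|_{-\mu}.
\end{equation}
For the second bound, write $\phi(y)-\phi(x)=\sum_j(x_j-y_j)\phi_j(x,y)$ in a chart and integrate by parts in $\xi$. The commutator then has the amplitude $ih\sum_j\phi_j\cdot(\partial_{\eta_j}p)(x,y,h\xi)$.

\begin{lem}\label{half}
Let $\Omega$ be $\R^n$ or $\{x_n\geq0\}$. Then $\|u\|_{-\mu}\le C_0\|K_0u\|_{\mu,\Omega}$ for $u\in\dot H^{-\mu}(\Omega)$.
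\end{lem}

\begin{proof}
For $\R^n$ this is Plancherel's theorem. For the half-space, put $\lambda:=(R^2+|\xi'|^2)^{1/2}$. Then $|\arg\lambda|\le\theta$, and $|\lambda|$ is comparable to $|R|+|\xi'|$. Hence $|\lambda\pm i\xi_n|$ is comparable to $|R|+|\xi|$, and the multipliers $\Lambda_\pm$ with symbols $h^\mu(\lambda\pm i\xi_n)^\mu$ are isomorphisms $H^s\to H^{s-\mu}$, uniformly in $h$. Their symbols are holomorphic and nonzero for $\mp\mathrm{Im}\,\xi_n>0$. By the Paley--Wiener theorem, $\Lambda_\pm$ and $\Lambda_\pm^{-1}$ preserve supports in $\{\pm x_n\geq0\}$.

Let $f\in H^\mu(\R^n)$ agree with $K_0u=\Lambda_-^{-1}\Lambda_+^{-1}u$ for $x_n>0$. Then $\Lambda_-f$ agrees there with $\Lambda_+^{-1}u$, which is an $L^2$ function supported in $\Omega$. So $u=\Lambda_+1_\Omega\Lambda_-f$ and $\|u\|_{-\mu}\le C_0\|f\|_\mu$.
\end{proof}

\begin{prop}\label{inv}
For small $|h|$, the operator $K_X:\dot H^{-\mu}(X)\to\overline H^\mu(X)$ is invertible, and the norm of its inverse is bounded uniformly in $h$.
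\end{prop}

\begin{proof}
We prove the estimate
\begin{equation}\label{apriori}
\|u\|_{-\mu}\le C\|Ku\|_{\mu,X},\qquad u\in\dot H^{-\mu}(X).
\end{equation}
Around a point of $X$, choose a chart centered at $0$ in which $g(0)$ is the identity and $X$ coincides with one of the two sets $\Omega$. Let $\psi(x)=\psi_0(x/\epsilon)$, where $\psi_0$ is supported in the unit ball and equals $1$ for $|x|\le1/2$. If $u$ is supported in $\{|x|\le\epsilon/4\}$, then
$$K_0u=\psi Ku-\psi(K-K_0)\psi u+(1-\psi)K_0u.$$
The middle operator has the amplitude $\psi(x)\psi(y)\big(p(x,y,h\xi)-p(0,0,h\xi)\big)$. By \eqref{pest}, Lemma \ref{bounded} applies to it with $\delta=C\epsilon$. Fix $\epsilon$ so small that its norm is at most $1/(4C_0)$. The last term has norm $O(|h|)\|u\|_{-\mu}$, because the kernel $R^n\e^{-R|x-y|}/(n!\omega_n)$ of $K_0$ and all its derivatives are exponentially small in $|R||x-y|$ for $|x-y|\geq\epsilon/4$. Lemma \ref{half} now gives \eqref{apriori} for such $u$ and small $|h|$.

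Take a finite partition of unity $(\phi_j)$ subordinate to these neighborhoods. For any $u\in\dot H^{-\mu}(X)$, we obtain from \eqref{comm} that
$$\|u\|_{-\mu}\le C\sum_j\|K\phi_ju\|_{\mu,X}\le C'\|Ku\|_{\mu,X}+C'|h|\,\|u\|_{-\mu},$$
which proves \eqref{apriori} for small $|h|$. Thus $K_X$ is injective with closed range. Its transpose is the same operator with $\chi(y,x)$ in place of $\chi(x,y)$, so it is also injective, and $K_X$ is onto.
\end{proof}

\section{Structure of the solution in the presence of a boundary}\label{seclayer}

We now solve $K_Xu=1$ up to any power of $h$. Let $t$ be the signed $g$-distance to $\partial X$, positive in $X^\circ$, on a two-sided collar $V$ of $\partial X$. Boundary normal coordinates on $V$ are $x=(x',x_n)$ with $x_n=t$. In them $g^{jn}=\delta^{jn}$. If $\partial X$ is empty, all terms involving $V$ are to be omitted.

\subsection{Profiles on the half-line}

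For $q\in\R$, let $W_\pm^q:=(1\pm h\partial_t)^q$ be the Fourier multiplier on $\R$ with symbol $(1\pm ih\tau)^q$. For $q>0$ the operator $W_\pm^{-q}$ is convolution with $\gamma_q(\pm t)$, where
$$\gamma_q(t):=1_{t>0}\frac{R^qt^{q-1}\e^{-Rt}}{\Gamma(q)},\qquad\int\gamma_q=1,\qquad\int|\gamma_q|\le(\cos\theta)^{-q}.$$
Since $m=2\mu$, for $w\in L^\infty(\R)$ we have
\begin{equation}\label{Wmu}
W_+^\mu w=(1+h\partial_t)^m(\gamma_\mu*w),\qquad\|\gamma_\mu*w\|_\infty\le C\|w\|_\infty.
\end{equation}
In particular, $W_+^\mu$ preserves supports in $[0,\infty)$, and its kernel is smooth and exponentially decaying away from $0$. As it maps $L^2$ to $H^{-\mu}$, it also maps $L^\infty$ to $H^{-\mu}_{\rm loc}$.

Our \emph{profiles} are the uniformly bounded functions
$$e_0:=1_{t>0},\qquad e_l:=h\gamma_l=1_{t>0}\frac{(Rt)^{l-1}}{(l-1)!}\e^{-Rt}\quad(l\geq1).$$
Let $\mathcal E$ be their linear span and put $T_\pm:=1_{t>0}W_\pm^{-1}$. Direct integration gives, for $l\geq1$,
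\begin{equation}\label{T}
T_+e_0=e_0-e_1,\qquad T_+e_l=e_{l+1},\qquad T_-e_0=e_0,\qquad T_-e_l=\sum_{j=1}^l2^{j-l-1}e_j.
\end{equation}
So $T_\pm$ act on $\mathcal E$ by matrices independent of $h$, and they do not change the coefficient of $e_0$.

For $l\geq0$, put $r_{\pm l}(\sigma):=(1\pm i\sigma)^{-l}$ and $T_{\pm l}:=T_\pm^l$. By partial fractions, the functions $r_l$, $l\in\Z$, form a basis for the rational functions which are bounded at infinity and have poles only at $\pm i$. Since $W_+^{-1}$ preserves supports in $[0,\infty)$, and $W_-^{-q}$ preserves supports in $(-\infty,0]$ for $q>0$, we have
\begin{equation}\label{toeplitz}
W_-^{-\mu}r_l(hD_t)e=W_-^{-\mu}T_le\quad\text{for }t>0,\qquad e\in\mathcal E,\ l\in\Z.
\end{equation}

\subsection{The action of $K$ on a boundary layer}

\begin{prop}\label{twoscale}
There are differential operators $P_j$ on $M$ and $P_{j,l}$ on $V$, independent of $h$ and with finitely many $l\in\Z$ for each $j\geq0$, such that the following holds for $N>2m$, with errors measured in $C^m$.
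\begin{enumerate}
\item[a)] For $f\in C_c^\infty(M)$, we have $Kf=\sum_{j<N}h^jP_jf+O(|h|^{N-m})$.
\item[b)] For $f\in C_c^\infty(V)$ and $w\in L^\infty(\R)$, we have
$$K\big(f\cdot(W_+^\mu w)(t)\big)=\sum_{j<N}\sum_lh^j(P_{j,l}f)\cdot\big(W_-^{-\mu}r_l(hD_t)w\big)(t)+O(|h|^{N-m}\|w\|_\infty).$$
\end{enumerate}
Moreover, $P_0=1$, $P_{0,l}=\delta_{0l}$, $P_j=0$ for odd $j$, and $P_j=\sum_lP_{j,l}$ on $V$. The operators $P_j$, in any chart, and $P_{j,l}$, in boundary normal coordinates, take universal polynomials of weight $k$ to universal polynomials of weight $k+j$.
\end{prop}

\begin{proof}
First let $f$ be supported in a chart $B$. We treat both cases together, using boundary normal coordinates in b) and taking $w=1$ in a). Put $v:=W_+^\mu w$. We may assume that $w$ is smooth with bounded derivatives, since under mollification all terms converge as distributions and our bounds involve only $\|w\|_\infty$. For $x\in B$ and $y\in\R^n$, Taylor's formula in the variable $z$ gives
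\begin{equation}\label{kertaylor}
\kappa(x,y,x-y)f(y)=\sum_{|\alpha|<N}\frac{(y-x)^\alpha}{\alpha!}\,\partial_z^\alpha\big(\kappa(x,z,x-y)f(z)\big)\Big|_{z=x}+E(x,y).
\end{equation}
We integrate this identity against $v(y_n)\,\rd y$.

\emph{The remainder.} By \eqref{kest} and the integral form of the remainder,
$$|\partial_{x,y}^\beta E|\le C|R|^n|x-y|^{N-|\beta|}\e^{-c|R||x-y|},\qquad|\beta|<N.$$
So $E$ is of class $C^{N-1}$ and $\int|\partial^\beta_{x,y}E|\,\rd y\le C|h|^{N-|\beta|}$. By \eqref{Wmu} its contribution is
$$\int(1-h\partial_{y_n})^mE(x,y)\cdot(\gamma_\mu*w)(y_n)\,\rd y,$$
which is $O(|h|^{N-m}\|w\|_\infty)$ in $C^m$.

\emph{The main terms.} Each other term of \eqref{kertaylor} is a convolution kernel in $x-y$, with $x$ as a parameter. On a function of $y_n$ alone it acts by its Fourier transform at $\xi=(0,\tau)$. By Lemma \ref{amp}, the terms with $|\alpha|=j$ therefore act on $v$ by the multiplier $h^jp(x,x,(0,h\tau))\,L_j(h\tau)f(x)$, where
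\begin{equation}\label{L}
L_j(\sigma)f(x):=\frac{1}{j!\,p(x,x,\eta)}\,(\partial_z\cdot D_\eta)^j\big(p(x,z,\eta)f(z)\big)\Big|_{z=x,\ \eta=(0,\sigma)}.
\end{equation}
For $v=1$ only $\tau=0$ occurs, and we obtain a) with $P_j:=L_j(0)$. This vanishes for odd $j$ because $p$ is even in $\eta$.

In boundary normal coordinates $p(x,x,(0,\sigma))=(1+\sigma^2)^{-\mu}$. Differentiating $p$ lowers the exponent $-\mu$ by integers and produces polynomials in $\eta$. So the coefficients of $L_j(\sigma)$ are rational in $\sigma$ with poles only at $\pm i$, and they are bounded on $\R$ by \eqref{pest}. We can thus define $P_{j,l}$ by
$$L_j(\sigma)=\sum_lr_l(\sigma)P_{j,l}.$$
Since $(1+h^2D_t^2)^{-\mu}W_+^\mu=W_-^{-\mu}$, this gives b). Also $L_0=1$ and $r_l(0)=1$, so $P_{0,l}=\delta_{0l}$ and $P_j=\sum_lP_{j,l}$.

\emph{Invariance and weights.} Taking $h>0$ and $w=\e^{i\sigma t/h}$ yields
\begin{equation}\label{osc}
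\e^{-i\sigma t/h}K(f\e^{i\sigma t/h})\sim(1+\sigma^2)^{-\mu}\sum_jh^jL_j(\sigma)f.
\end{equation}
The left side does not refer to coordinates, so neither do the $P_{j,l}$. By a), the same is true of the $P_j$. A partition of unity now gives a) and b) for general $f$.

In \eqref{L}, exactly $j$ derivatives fall on $f(z)$, $g(z)$ and $A(x,z)$. At $z=x$ the determinants cancel, and all indices are contracted by $g^{-1}$ or by $g^{-1}\eta=\sigma\nu$. By \eqref{A}, the derivative $\partial_z^\beta A|_{z=x}$ is a numerical multiple of $C^{|\beta|+2}$, which has weight $|\beta|$. This proves the last assertion.
\end{proof}

\subsection{Construction of the solution}

On $C^\infty(V)\otimes\mathcal E$, define $\mathcal L_j:=\sum_lP_{j,l}\otimes T_l$, so that $\mathcal L_0=1$. The formal equation $(\sum_jh^j\mathcal L_j)(\sum_kh^kU_k)=1\otimes e_0$ is solved by
\begin{equation}\label{recU}
U_0:=1\otimes e_0,\qquad U_k:=-\sum_{j=1}^k\mathcal L_jU_{k-j}.
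\end{equation}
Write $U_k=a_k\otimes e_0+\sum_{l\geq1}f_{k,l}\otimes e_l$. The sum is finite and its coefficients do not depend on $h$. As $T_l$ preserves the coefficient of $e_0$,
\begin{equation}\label{reca}
a_0=1,\qquad a_k=-\sum_{j=1}^kP_ja_{k-j}.
\end{equation}
This recursion defines $a_k$ on all of $M$. By induction, $a_k$ and $f_{k,l}$ are universal polynomials of weight $k$, and $a_k=0$ for odd $k$.

We let $W_\pm^q$ act on the second tensor factor, and then set $t=t(x)$. Choose $\psi\in C_c^\infty(V)$ equal to $1$ near $\partial X$, and put
$$u_N:=\sum_{k<N}h^k\big(\psi\,W_+^\mu U_k+(1-\psi)1_Xa_k\big)\in\dot H^{-\mu}(X).$$

\begin{prop}\label{approx}
For $N>2m$, we have $\|Ku_N-1\|_{\mu,X}=O(|h|^{N-m})$.
\end{prop}

\begin{proof}
The assertion is local in $X$. By \eqref{Wmu}, $u_N$ is a bounded family of distributions of order $m$, so the part of $u_N$ away from a given point contributes negligibly near that point.

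Near a boundary point, Proposition \ref{twoscale} b) and \eqref{toeplitz} give
$$Ku_N=\sum_{j,k<N}h^{j+k}\,W_-^{-\mu}\mathcal L_jU_k+O(|h|^{N-m})\qquad\text{for }t>0.$$
By \eqref{recU}, the terms with $j+k<N$ add up to $W_-^{-\mu}e_0$, which equals $1$ for $t>0$. The other terms are $O(|h|^{N-m})$ in $C^m$ up to the boundary. Indeed, for $t>0$ the function $W_-^{-\mu}e_l(t)=\int_0^\infty\gamma_\mu(r)e_l(t+r)\,\rd r$ has $m$ derivatives bounded by $C|h|^{-m}$.

Next, $\gamma_\mu*e_l=h\gamma_{\mu+l}$ for $l\geq1$, and $\gamma_\mu*e_0=1-\int_t^\infty\gamma_\mu$. So by \eqref{Wmu}, $W_+^\mu e_l-\delta_{0l}$ is negligible on compact subsets of $\{t>0\}$. Near an interior point, $u_N$ thus differs negligibly from $\sum_{k<N}h^ka_k$. There the estimate follows from \eqref{comm}, Proposition \ref{twoscale} a) and \eqref{reca}.
\end{proof}

\section{Expectation values of $Q_X^{-1}$}\label{secexp}

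It remains to integrate the approximate solution and to evaluate the first terms.

\subsection{The asymptotic expansion}

By Propositions \ref{inv} and \ref{approx},
\begin{equation}\label{error}
\langle K_X^{-1}1,1\rangle-\langle u_N,1\rangle=\langle K_X^{-1}(1-K_Xu_N),1\rangle=O(|h|^{N-m}).
\end{equation}
On $V$, write the volume density as $\rho\,\rd t\,\rd x'$, where $\rho=\big(\det g(x',t)/\det g(x',0)\big)^{1/2}$. For $\phi\in C_c^\infty(\R)$, Taylor's formula for the symbol $(1-ih\tau)^q$, whose base has modulus at least $\cos\theta$, gives
$$W_-^q\phi\sim\sum_{r\geq0}\binom qr(-h\partial_t)^r\phi\qquad\text{in }\mathcal S(\R).$$
The transpose of $W_+^q$ is $W_-^q$, and $e_l=hW_+^{-l}\delta_0$ for $l\geq1$. Hence
\begin{align*}
\langle W_+^\mu e_0,\phi\rangle&=\int_0^\infty W_-^\mu\phi\,\rd t\sim\int_0^\infty\phi\,\rd t+\sum_{r\geq0}\binom{\mu}{r+1}h^{r+1}(-\partial_t)^r\phi(0),\\
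\langle W_+^\mu e_l,\phi\rangle&=h\,(W_-^{\mu-l}\phi)(0)\sim\sum_{r\geq0}\binom{\mu-l}{r}h^{r+1}(-\partial_t)^r\phi(0).
\end{align*}
Apply these formulas to $\phi=\psi\rho a_j$ and $\phi=\psi\rho f_{j,l}$, uniformly in $x'$, and integrate over $\partial X$. The result is
$$\langle u_N,1\rangle=\sum_{k<N}h^k\Big(\int_Xa_k\,\rd x+\int_{\partial X}b_k\,\rd x'\Big)+O(|h|^N),$$
where
\begin{equation}\label{bk}
b_k:=\sum_{j+r=k-1}(-\partial_t)^r\bigg[\binom{\mu}{r+1}\rho a_j+\sum_{l\geq1}\binom{\mu-l}{r}\rho f_{j,l}\bigg]_{t=0}.
\end{equation}
This function is independent of coordinates. It is a universal polynomial of weight $k-1$, because $\rho|_{t=0}=1$ and $\partial_t\log\rho=\frac12g^{ij}\partial_tg_{ij}$ has weight $1$. Since $N$ is arbitrary and $Q_X^{-1}=R^{n+1}K_X^{-1}/(n!\omega_n)$, Equation \eqref{error} proves the expansion in Theorem \ref{main}, together with items (1) and (2).

\subsection{The first coefficients}\label{first}

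We have $a_0=1$ and $a_1=0$, and \eqref{bk} gives $b_0=0$ and $b_1=\mu$. This yields $c_0$ and $c_1$. For $c_2$ we need $P_21$ and $L_1(\sigma)1$, which we compute in normal coordinates with $h>0$.

Let $\rd_g$ be the geodesic distance of $g$. The difference $\rd^2-\rd_g^2$ vanishes to third order on the diagonal and is symmetric in $x$ and $y$. Its cubic term changes sign when $x$ and $y$ are exchanged, so it is zero. This proves that $\rd(x,\exp_xv)^2=|v|^2+F_x(v)+O(|v|^5)$ with $F_x$ quartic.

In normal coordinates the volume density is $1-\frac16\mathrm{Ric}(v,v)+O(|v|^3)$. The substitution $y=\exp_x(hv)$ therefore gives, for $y$ near $x$,
\begin{equation}\label{normal}
\frac{R^n}{n!\omega_n}\e^{-R\rd(x,y)}\rd y=\Big[1-h^2\Big(\frac{F_x(v)}{2|v|}+\frac{\mathrm{Ric}(v,v)}{6}\Big)\Big]\frac{\e^{-|v|}}{n!\omega_n}\,\rd v+O(h^3\e^{-|v|/2})\,\rd v.
\end{equation}
Write $\mathbb E$ for integration against the probability measure $\e^{-|v|}\rd v/(n!\omega_n)$. It satisfies $\mathbb E\,\e^{i\eta v}=(1+|\eta|^2)^{-\mu}$, $\mathbb E\,v_iv_j=(n+1)\delta_{ij}$ and $\mathbb E|v|^3=n(n+1)(n+2)$. The mean of $F_x$ over the unit sphere is $\Delta_v^2F_x/(8n(n+2))$. Integrating \eqref{normal}, we find
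$$a_2=-P_21=\frac{n+1}{16}\Delta_v^2F_x+\frac{n+1}{6}s_g=\frac{n+1}{6}s_{\rd^2}.$$

For $x\in V$, take $\nabla t$ as the last vector of an orthonormal basis. Then
$$t(y)-t(x)=hv_n+\tfrac12h^2\nabla^2t(v,v)+O(h^3|v|^3),$$
and $\nabla^2t(v,v)$ does not involve $v_n$, since $|\nabla t|=1$. Differentiating $\mathbb E\,\e^{i\eta v}$ gives $\mathbb E(v_av_b\e^{i\sigma v_n})=2\mu\delta_{ab}(1+\sigma^2)^{-\mu-1}$ for $a,b<n$. Put $J:=-\mathrm{tr}\,\nabla^2t=-\partial_t\log\rho$, which equals $(n-1)H$ on $\partial X$. By \eqref{osc} and \eqref{normal},
$$L_1(\sigma)1=(1+\sigma^2)^\mu\,\mathbb E\Big(\frac{i\sigma}{2}\nabla^2t(v,v)\e^{i\sigma v_n}\Big)=-\mu J\frac{i\sigma}{1+\sigma^2}=\frac{\mu J}{2}\big(r_1(\sigma)-r_{-1}(\sigma)\big).$$
Hence \eqref{recU} and \eqref{T} give $U_1=\frac12\mu J\otimes(T_--T_+)e_0=\frac12\mu J\otimes e_1$. Finally, by \eqref{bk},
$$b_2=\binom\mu2J+\frac\mu2J=\frac{\mu^2}{2}J=\frac{(n-1)(n+1)^2}{8}H.$$
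This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{compare}
The functions $a_k/(n!\omega_n)$ are the functions $a_{k,0}(\cdot,1)$ of \cite{ggl}, since both are the coefficients of the unique formal solution of $Qu=1$ in the interior. In both papers $s_{\rd^2}$ is the normalized coefficient $6a_2/(n+1)$. The coordinate expression printed in \cite[Theorem 6.1]{ggl} involves only $C^3$ and $C^4$. For a geodesic distance both vanish at the center of normal coordinates, so that expression needs the contribution of the volume density, which is included here.

The function $H_{\rd^2}$ of \cite[Theorem 6.13]{ggl} is identified here as the mean curvature of $g$. It has the form stated there: $C^3$ is the same for $\rd$ and $\rd_g$, so $C^3(x;v)=-\frac12\partial_kg_{ij}v^iv^jv^k$, and $(n-1)H=3g^{ij}C^3_{ijn}$ in boundary normal coordinates.
\end{remark}

Let $\mathcal Z_X(R)$ be defined like $Q_X(R)$, but without the cutoff $\chi$. The hypothesis of the next statement follows from property (MR) of \cite{ggl}. If $\rd^2$ is smooth everywhere, one may simply take $\chi=1$.

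\begin{cor}\label{corz}
Suppose that $\mathcal Z_X-Q_X:\dot H^{-\mu}(X)\to\overline H^\mu(X)$ has norm $O(|R|^{-\infty})$ in a sector contained in $\{|\arg R|\le\theta\}$. Then Theorem \ref{main} holds in that sector for $\mathcal Z_X$, with the same coefficients.
\end{cor}

\begin{proof}
The norm of $Q_X^{-1}$ grows polynomially in $|R|$ by Proposition \ref{inv}, and our norms differ from fixed Sobolev norms by at most a power of $|R|$. A Neumann series shows that $\mathcal Z_X^{-1}$ exists for large $|R|$ and equals $Q_X^{-1}+O(|R|^{-\infty})$.
\end{proof}

\appendix

\section{The half-plane in dimension one}\label{app}

The following example shows that the sectors in Theorem \ref{main} cannot be replaced by a half-plane $\mathrm{Re}\,R>R_0$. Let $X$ be the unit circle in $\R^2$ with the subspace distance, and let $\chi=1$. Then $Q(R)1$ is the constant $2\Phi(R)/R$, where
$$\Phi(R)=\int_0^2\e^{-Rr}(1-r^2/4)^{-1/2}\,\rd r.$$
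For $|\arg R-\pi/2|\le\pi/4$, deform the path into the two vertical rays joining $0$ and $2$ to $-i\infty$. Watson's lemma on each ray gives, for a constant $c\neq0$,
$$R\,\Phi(R)=1+o(1)+cR^{1/2}\e^{-2R}(1+o(1)),\qquad|R|\to\infty.$$
The function $1+cR^{1/2}\e^{-2R}$ has zeros $R_k=\pi ik+\frac14\log k+O(1)$ for large integers $k$. Rouch\'e's theorem, applied on circles of a small fixed radius about the $R_k$, gives zeros of $\Phi$ nearby. Thus $Q(R)1=0$ along a sequence with $\mathrm{Re}\,R\to\infty$.

\end{document}
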